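# The lattice Burkholder–Davis–Gundy inequality holds exactly when a convexification is UMD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veraar and Yaroslavtsev proved the Burkholder–Davis–Gundy inequality with a pointwise supremum in UMD Banach function spaces for $1<p<\infty$, and asked about $p=1$. We determine all Banach function spaces in which the inequality holds: they are the spaces with a UMD convexification. In these spaces it holds for all $1\le p<\infty$, and for all $p>0$ if the martingale is continuous. Conversely, either half of the inequality, for a single $p\ge1$ and for Brownian integrals alone, forces some convexification to be UMD. We also construct superreflexive spaces in this class that are not UMD, and show that no fixed convexification exponent suffices.

## 1. Introduction

Let $X$ be a Banach function space with the Fatou property over a $\sigma$-finite measure space $(S,\Sigma,\mu)$. For a jointly measurable function $F$ on $\Omega\times S$, put
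$$\|F\|_{p,X}=\big(\mathbb E\|F(\omega,\cdot)\|_X^p\big)^{1/p}\in[0,\infty].$$
A *local martingale field* is a map $N:\mathbb R_+\times\Omega\times S\to\mathbb R$ such that $N_t$ is $\mathcal F_t\otimes\Sigma$-measurable and, for almost every $s$, the process $N(\cdot,\cdot,s)$ is a càdlàg local martingale starting at $0$. Filtrations satisfy the usual conditions. The maximal function $N^*=\sup_t|N_t|$ and the quadratic variation $[N]$ are taken pointwise in $s$. We study the equivalence
$$\|N^*\|_{p,X}\eqsim_{p,X}\big\|[N]_\infty^{1/2}\big\|_{p,X}.\tag{1}$$

### Previous results

* Veraar and Yaroslavtsev [VY, Theorem 1.1] proved (1) for UMD spaces $X$ and $1<p<\infty$. They posed the case $p=1$ as an open problem. For true martingales they also compare both sides with $\sup_t\|N_t\|_{p,X}$; that three-term equivalence forces UMD.
* Yaroslavtsev [Y, Theorem 8.2] proved $\mathbb E\sup_t\|N_t\|_X^p\eqsim\mathbb E\|[N]_\infty^{1/2}\|_X^p$ for $1\le p<\infty$ and local martingales with values in a UMD function space. There the supremum is outside the norm.
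* The weighted Davis inequalities of Osękowski [O] and of Wollgast and Zorin-Kranich [WZ] give (1) by duality when $1<p<\infty$ and the lattice maximal operator is bounded on $L^{p'}(X')$. See also [Z, Appendix A], and [FZ] for $\ell^q$-valued estimates. This argument reaches $X=\ell^1$, but not $\ell^1(\ell^2)$, since the maximal estimate fails for $\ell^\infty(\ell^2)$ [KLW, §2.4].
* One-sided estimates are related to Garling's properties $\mathrm{UMD}^{\pm}$ [G] and to decoupling [CV]. For function spaces, dyadic $\mathrm{UMD}^+$ is equivalent to UMD [KLW, §2.4]. In contrast, $L^1$ has $\mathrm{UMD}^-$. Cox and Geiss [CG] ask whether dyadic decoupling implies general decoupling. Van Neerven [N] recently constructed a superreflexive $\mathrm{UMD}^-$ space that is not UMD. His space has the Stein property, so it cannot be a function space.

### New results

For $r\ge1$, the *$r$-convexification* of $X$ is $X^{(r)}=\{x:|x|^r\in X\}$, with norm $\||x|^r\|_X^{1/r}$.

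Let $W$ be a real Brownian motion with its augmented natural filtration. An *elementary process* is a finite sum $\phi=\sum_i\mathbf 1_{(t_{i-1},t_i]}\xi_i$, where each $\xi_i$ is a simple, $\mathcal F_{t_{i-1}}$-measurable, $X$-valued random variable.

**Theorem A.** *The following are equivalent.*

**(a)** *$X^{(r)}$ is UMD for some $r\ge1$.*

**(b)** *The equivalence (1) holds for all local martingale fields and all $1\le p<\infty$. For continuous fields it holds for all $0<p<\infty$.*

**(c)** *There are $p\in[1,\infty)$ and $C$ such that $\|N_\infty\|_{p,X}\le C\|[N]_\infty^{1/2}\|_{p,X}$ whenever $N=\int\phi\,dW$ with $\phi$ elementary.*

**(d)** *There are $p\in[1,\infty)$ and $C$ such that $\|[N]_\infty^{1/2}\|_{p,X}\le C\|N^*\|_{p,X}$ whenever $N=\int\phi\,dW$ with $\phi$ elementary.*

The case $r=p=1$ answers the question of [VY]. Together with [Y, Theorem 8.2], it also answers the question in the final remark of [VY]: for local martingales in a UMD function space,
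$$\mathbb E\|N^*\|_X\eqsim_X\mathbb E\sup_t\|N_t\|_X.$$

Condition (a) holds for every mixed-norm space $L^{q_1}(L^{q_2}(\cdots L^{q_n}))$ with $1\le q_i<\infty$. The next theorem shows that the gain over UMD is not confined to such endpoint spaces, and that "some $r$" cannot be replaced by any fixed exponent.

**Theorem B.** *For every $r_0\ge1$ there is a superreflexive Banach sequence space $X$ of type $2$ that satisfies (a)–(d), although $X^{(r)}$ fails UMD for every $1\le r\le r_0$.*

In particular, a superreflexive concavification of a UMD lattice need not be UMD. We also answer the question of Cox and Geiss for function spaces. Throughout, $(\varepsilon_n)$ denotes an independent Rademacher sequence.

**Corollary C.** *Fix $1\le p<\infty$. Each of the following is equivalent to (a).*

**(e)** *(Decoupling.) $\|\sum d_n\|_{p,X}\lesssim\|\sum d_n'\|_{p,X}$ for every finite martingale difference sequence $(d_n)$ in $L^p(\Omega;X)$ and its decoupled tangent sequence $(d_n')$.*

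**(f)** *($\mathrm{UMD}^-$.) $\|\sum d_n\|_{p,X}\lesssim\|\sum\varepsilon_nd_n\|_{p,X}$ for every such $(d_n)$.*

**(g)** *The inequality in (f) holds for Paley–Walsh martingales.*

### Methods

Sufficiency uses a power transform going back to Getoor–Sharpe and Garsia [GS, Ga], together with Davis's decomposition [D]. Necessity passes through a small-set condition modelled on $A_\infty$ weights. Estimate (5) below is analogous to Lerner's pruning lemma [L, Lemma 3.1], but it is obtained without a maximal inequality, which is unavailable here. The example uses iteration, as in [B, Q], and tree norms combined over many scales, as in [Ge, N].

## 2. Preliminaries

After restricting $S$ to the support of $X$, we fix a strictly positive $u\in X$. Convergence in measure on $\Omega\times S$ refers to a probability measure equivalent to $\mathbb P\otimes\mu$. By the Fatou property, $\|\cdot\|_{p,X}$ is lower semicontinuous for this convergence.

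If $X$ is order continuous and $p\ge1$, the functions with $\|F\|_{p,X}<\infty$ form the Bochner space $L^p(\Omega;X)$, and conditional expectations act pointwise in $s$. We use a version of $[N]$ for which $[N]_t$ is $\mathcal F_t\otimes\Sigma$-measurable [SY].

For a finite discrete martingale field $f$, write
$$df_n=f_n-f_{n-1},\qquad f_n^*=\max_{k\le n}|f_k|,\qquad S_nf=\Big(\sum_{k\le n}|df_k|^2\Big)^{1/2}.$$
The terminal values are $f_\infty$, $f^*$ and $Sf$. We use standard scalar stochastic calculus [RY] and the following results.

**(F1)** If $Y$ is a UMD function space, $1<q<\infty$, and $f$ is a finite martingale in $L^q(\Omega;Y)$ with $f_0=0$, then $\|f^*\|_{q,Y}\eqsim\|f_\infty\|_{q,Y}\eqsim\|Sf\|_{q,Y}$ [R, VY]. The first equivalence clearly extends to arbitrary $f_0$.

**(F2)** If $Y$ is a UMD function space, then so are $Y^{(a)}$ and $Y(\ell^a)$ for $1<a<\infty$. Moreover, $Y$ is $q$-concave for some $q<\infty$ [R].

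**(F3)** Two adapted sequences are *tangent* if, for each $n$, their $n$-th terms have the same conditional law given the $(n-1)$-st $\sigma$-algebra. Sums of tangent martingale difference sequences in a UMD space have comparable $L^q$-norms for $1<q<\infty$ (Hitczenko, McConnell). On an extension of the probability space, every adapted sequence $(h_n)$ has a *decoupled* tangent sequence $(h_n')$. Given the original $\sigma$-algebra, the $h_n'$ are independent with laws $\mathcal L(h_n\mid\mathcal F_{n-1})$. See [HNVW, §4.4].

**(F4)** The UMD inequality need only be checked for Paley–Walsh martingales and one exponent in $(1,\infty)$ (Maurey; see [HNVW, §4.2]).

**(F5)** A Banach lattice has finite cotype if and only if it is $q$-concave for some $q<\infty$. It is then order continuous, and the $L^2$-norm of a Gaussian sum $\sum\gamma_nx_n$ is comparable to $\|(\sum|x_n|^2)^{1/2}\|$. If it is also $2$-convex, it is superreflexive and has type $2$ [LT, §§1.d, 1.f].

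## 3. Sufficiency: (a) implies (b)

Fix $0<p<\infty$. By (F2), we can choose $r>\max(1,1/p)$ such that $Y=X^{(r)}$ is UMD. Both $Y$ and $X$ have finite concavity, so they are order continuous. Put $\theta=1/r$. Hölder's inequality gives
$$\|V^{1-\theta}G\|_{p,X}\le\|V\|_{p,X}^{1-\theta}\,\|G\|_{pr,Y}\qquad(V,G\ge0).\tag{2}$$
Also, $\|V^\theta\|_{pr,Y}=\|V\|_{p,X}^\theta$.

**Lemma 1.** *Let $f$ be a finite martingale field with $f_0=0$. Let $0\le V_1\le V_2\le\dots\le V$, where $V_n$ is $\mathcal F_{n-1}\otimes\Sigma$-measurable.*

1. *If $S_nf\le V_n$ for all $n$, then $\|f^*\|_{p,X}\lesssim\|V\|_{p,X}$.*
2. *If $|f_n|\le V_n$ for all $n$, then $\|Sf\|_{p,X}\lesssim\|V\|_{p,X}$.*

*Proof.* Assume $\|V\|_{p,X}<\infty$. By adding $\epsilon u$ and later letting $\epsilon\to0$, we may assume $V_1\ge\epsilon u$. Define
$$g_n=\sum_{k\le n}V_k^{\theta-1}df_k.$$
In both cases $|dg_k|\le2V^\theta$, so $g$ is a martingale in $L^{pr}(\Omega;Y)$.

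In case 1,
$$(Sg)^2\le\int_0^{(Sf)^2}x^{\theta-1}dx\le rV^{2\theta}.$$
Summation by parts in $f_n=\sum_{k\le n}V_k^{1-\theta}dg_k$ gives $f^*\le2V^{1-\theta}g^*$. Apply (2) and (F1).

In case 2, summation by parts gives
$$|g_n|\le V_n^\theta+\sum_{k<n}V_k\big(V_k^{\theta-1}-V_{k+1}^{\theta-1}\big)\le V^\theta+(1-\theta)\int_0^Vx^{\theta-1}dx=rV^\theta.$$
Since $Sf\le V^{1-\theta}Sg$, we conclude again by (2) and (F1). ∎

**Lemma 2.** *Let $p\ge1$ and $a\in\{1,2\}$. Finite tangent sequences in $L^p(\Omega;X)$ satisfy*
$$\Big\|\Big(\sum|h_n'|^a\Big)^{1/a}\Big\|_{p,X}\eqsim\Big\|\Big(\sum|h_n|^a\Big)^{1/a}\Big\|_{p,X}.$$
*Consequently, every finite adapted sequence in $L^p(\Omega;X)$ satisfies*
$$\Big\|\sum\mathbb E\big(|h_n|\,\big|\,\mathcal F_{n-1}\big)\Big\|_{p,X}\lesssim\Big\|\sum|h_n|\Big\|_{p,X}.\tag{3}$$

*Proof.* The space $Z=Y(\ell^{ar})$ is UMD by (F2). Let $(e_n)$ be the unit vectors of $\ell^{ar}$, and adjoin $\varepsilon_n$ to the filtration at time $n$. Then $\varepsilon_n|h_n|^\theta\otimes e_n$ and $\varepsilon_n|h_n'|^\theta\otimes e_n$ are tangent martingale difference sequences in $L^{pr}(\Omega;Z)$. Moreover,
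$$\Big\|\sum\varepsilon_n|h_n|^\theta\otimes e_n\Big\|_Z^r=\Big\|\Big(\sum|h_n|^a\Big)^{1/a}\Big\|_X.$$
So (F3) gives the first assertion. For (3), take $a=1$, let $(h'_n)$ be the decoupled tangent sequence, and condition on the original $\sigma$-algebra. ∎

**Discrete time.** Let $p\ge1$. We claim that every finite martingale field with $f_0=0$ satisfies
$$\|f^*\|_{p,X}\eqsim\|Sf\|_{p,X}.\tag{4}$$
Put $D_n=\max_{k\le n}|df_k|$, with $D_0=0$ and terminal value $D$. Since $D\le\min(Sf,2f^*)$, we may assume $\|D\|_{p,X}<\infty$. Apply Davis's decomposition pointwise in $s$:
$$y_n=df_n\mathbf 1_{\{|df_n|\le2D_{n-1}\}},\qquad z_n=df_n-y_n,\qquad g_n=\sum_{k\le n}\big(y_k-\mathbb E(y_k\mid\mathcal F_{k-1})\big).$$
Then $|dg_n|\le4D_{n-1}$ and $|z_n|\le2(D_n-D_{n-1})$. The martingale $f-g$ has differences $z_n-\mathbb E(z_n\mid\mathcal F_{n-1})$. By (3), its total variation $R$ satisfies $\|R\|_{p,X}\lesssim\|D\|_{p,X}$.

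Use Lemma 1 for $g$, first with $V_n=S_{n-1}g+4D_{n-1}$ and then with $V_n=g^*_{n-1}+4D_{n-1}$. This gives
$$\|g^*\|_{p,X}\lesssim\|Sg\|_{p,X}+\|D\|_{p,X},\qquad\|Sg\|_{p,X}\lesssim\|g^*\|_{p,X}+\|D\|_{p,X}.$$
Since $|f^*-g^*|\le R$ and $|Sf-Sg|\le R$, (4) follows.

**Continuous time.** By the Fatou property, we may assume that $N$ is constant after a time $T$. Let $t_i=iT2^{-m}$ for $0\le i\le 2^m$, and put
$$Q^m_t=\Big(\sum_i(N_{t_i\wedge t}-N_{t_{i-1}\wedge t})^2\Big)^{1/2}.$$
For almost every $s$, we have $Q^m\to[N]^{1/2}$ uniformly on $[0,T]$ in probability.

Let $p\ge1$ and suppose that one side of (1) is finite. By Minkowski's inequality and the scalar Davis inequality, $\mathbb EN^*(s)<\infty$ for almost every $s$. Thus $N(\cdot,\cdot,s)$ is a true martingale. Applying (4) to $(N_{t_i})_i$ and using lower semicontinuity gives $\|[N]_T^{1/2}\|_{p,X}\lesssim\|N^*\|_{p,X}$.

For the reverse inequality, use the stopping times
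$$\sigma_m=\inf\{t:Q_t^m>[N]_t^{1/2}+\epsilon u\}.$$
They depend on $s$, but are jointly measurable by right continuity. Hence $f^m_i=N_{t_i\wedge\sigma_m}$ is a martingale field. Since $Q_t^m\le Q^m_{t-}+|\Delta N_t|$,
$$Sf^m=Q^m_{T\wedge\sigma_m}\le2[N]_T^{1/2}+\epsilon u.$$
For almost every $s$ we have $\mathbb P(\sigma_m\le T)\to0$, so $(f^m)^*\to N^*$ in measure. Apply (4), let $m\to\infty$, and then let $\epsilon\to0$.

Finally, let $N$ be continuous and let $p>0$ be arbitrary. Stop also at the first time $t$ at which $|N_t-N_{t_i}|>\epsilon u$, where $t_i\le t<t_{i+1}$. The probability of stopping still tends to zero. The resulting fields satisfy
$$|df_i^m|\le\epsilon u,\qquad Sf^m\le[N]_T^{1/2}+\epsilon u,\qquad(f^m)^*\le N^*.$$
Furthermore, $Sf^m\to[N]_T^{1/2}$ and $(f^m)^*\to N^*$ in measure. Apply Lemma 1 with $V_i=S_{i-1}f^m+\epsilon u$ and with $V_i=(f^m)^*_{i-1}+\epsilon u$. Passing to the same limits gives (1). This proves (b).

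## 4. Necessity

Clearly (b) implies (c) and (d). It remains to show that each of these implies (a).

In this section and the next, $(\mathcal F_t)$ is the Brownian filtration and $\mathcal F=\mathcal F_\infty$. Thus $\mathcal F_0$ is trivial, and all martingales are continuous. Stopping times may be infinite.

Let $E$ be $\mathbb R^S$ with a lattice norm, where $S$ is now finite. An *array* is a finite family $(\sigma_j,a_j)$ such that, for each $s\in S$, $\sigma_j(s)$ is a stopping time and $a_j(s)\ge0$ is bounded and $\mathcal F_{\sigma_j(s)}$-measurable. Events may also depend on $s$, and all operations are coordinatewise.

**Definition.** Let $1\le p<\infty$ and $0<\delta<1$. The lattice $E$ has *property $A(p,\delta)$* if
$$\Big\|\max_ja_j\mathbf 1_{F_j}\Big\|_{p,E}\le\frac18\Big\|\sum_ja_j\Big\|_{p,E}$$
for all arrays and all events with $\mathbb P(F_j\mid\mathcal F_{\sigma_j})\le\delta$.

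When applying this property, the probability bound is needed only on $\{a_j>0\}$, since we can intersect $F_j$ with that event.

### 4.1. Either one-sided inequality gives property $A$

**Lemma 3.** *For every $L>0$ there is $\delta\in(0,1)$ with the following property. Let $\sigma$ be a stopping time, and let $w\ge0$ be a bounded random variable with $\mathbb P(w>0\mid\mathcal F_\sigma)\le\delta$. Then there are real martingales $f,g$, vanishing on $[0,\sigma]$, such that*
$$[f]_\infty\le1,\quad\mathbb E\,w|f_\infty|\ge L\,\mathbb Ew,\qquad\text{and}\qquad g^*\le1,\quad\mathbb E\,w[g]_\infty^{1/2}\ge L\,\mathbb Ew.$$

*Proof.* We may assume $\mathbb Ew=1$. Put
$$F=\{w>0\},\qquad Z_t=\mathbb E\big(\tfrac{1+w}2\,\big|\,\mathcal F_t\big),\qquad\mathbb Q=Z_\infty\mathbb P,\qquad\ell=\int\mathbf 1_{(\sigma,\infty)}\frac{dZ}Z.$$
Then $Z_t=Z_\sigma\mathcal E(\ell)_t$ for $t\ge\sigma$, where $\mathcal E$ is the stochastic exponential. By Girsanov's theorem, $\tilde\ell=\ell-[\ell]$ is a $\mathbb Q$-local martingale.

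Choose an integer $b$ with $\sqrt b\ge8L$ and $2b^2e^{-b/8}\le1/8$. Set $n=b^2$, $\delta=e^{-b^3}/64$, and
$$\tau_i=\inf\{t\ge\sigma:[\ell]_t\ge ib\}\qquad(0\le i\le n).$$
Since $\mathcal E(\ell)^2=\mathcal E(2\ell)e^{[\ell]}$, we have $\mathbb E(\mathcal E(\ell)_{\tau_n}^2\mid\mathcal F_\sigma)\le e^{b^3}$. The conditional Cauchy–Schwarz inequality gives
$$\mathbb Q(F\cap\{\tau_n=\infty\})\le\mathbb E\big(Z_\sigma\mathcal E(\ell)_{\tau_n}\mathbf 1_F\big)\le(e^{b^3}\delta)^{1/2}=\tfrac18.$$
For each $i$, the exponential martingale inequality gives
$$\mathbb Q\Big(\sup_{\tau_{i-1}\le t\le\tau_i}|\tilde\ell_t-\tilde\ell_{\tau_{i-1}}|>b/2\Big)\le2e^{-b/8}.$$
Let $\Gamma$ be the event that $\tau_n<\infty$ and none of these $n$ deviations occurs. Then $\mathbb E\,w\mathbf 1_{\Gamma^c}\le2\mathbb Q(F\setminus\Gamma)\le1/2$.

On $\Gamma$, the increment of $\ell$ over each block $[\tau_{i-1},\tau_i]$ lies in $[b/2,3b/2]$. Also $|\ell_t-\ell_{\tau_{i-1}}|\le3b/2$ throughout the block. Hence $f_t=b^{-1/2}\ell_{t\wedge\tau_1}$ satisfies $[f]_\infty\le1$, and $f_\infty\ge\sqrt b/2$ on $\Gamma$.

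Define $G=\int\psi\,d\ell$ recursively. On $(\tau_{i-1},\tau_i]$, take $\psi=-1$ if $G_{\tau_{i-1}}\ge0$, and $\psi=1$ otherwise. Outside the blocks take $\psi=0$. On $\Gamma$, induction gives $|G_{\tau_i}|\le3b/2$, and therefore $G^*\le3b$.

Let $g$ be $G/(4b)$, stopped when its modulus reaches $1$. On $\Gamma$ no stopping occurs, so $[g]_\infty^{1/2}=\sqrt b/4$. Both expectations in the statement are thus at least $\sqrt b/8\ge L$. ∎

**Proposition 4.** *If $E$ satisfies (c) or (d) with exponent $p$ and constant $C$, then $E$ has $A(p,\delta)$ for some $\delta$ depending only on $C$.*

*Proof.* By martingale representation, density and the scalar BDG inequality, the hypothesis extends to all $E$-valued martingales $N$ with $N_0=0$ and $\|N^*\|_{p,E}<\infty$. Take $\delta$ from Lemma 3 with $L=16C$.

Consider an array and events as in the definition. By shrinking the $F_j$, we may assume that they are disjoint in each coordinate, without changing $h=\max_ja_j\mathbf 1_{F_j}$. Then $h=\sum_ja_j\mathbf 1_{F_j}$. Choose a bounded $w\ge0$ in the unit ball of $L^{p'}(\Omega;E^*)$ with $\mathbb E\langle h,w\rangle\ge\frac12\|h\|_{p,E}$.

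In each coordinate, apply Lemma 3 to $\sigma_j$ and $a_j\mathbf 1_{F_j}w$. This gives $E$-valued martingales $f^j$ and $g^j$. They vanish up to time $\sigma_j$, so $a_jf^j$ and $a_jg^j$ are also martingales.

Every seminorm satisfies $\max_j|x_j|\le\mathbb E_\varepsilon|\sum_j\varepsilon_jx_j|$. Under (c), it follows that
$$\frac L2\|h\|_{p,E}\le\Big\|\max_ja_j|f^j_\infty|\Big\|_{p,E}\le\mathbb E_\varepsilon\Big\|\sum_j\varepsilon_ja_jf_\infty^j\Big\|_{p,E}\le C\Big\|\sum_ja_j\Big\|_{p,E}.$$
The last step uses $[\sum_j\varepsilon_ja_jf^j]_\infty^{1/2}\le\sum_ja_j$. Under (d), we get
$$\frac L2\|h\|_{p,E}\le\Big\|\max_ja_j[g^j]_\infty^{1/2}\Big\|_{p,E}\le\mathbb E_\varepsilon\Big\|\Big[\sum_j\varepsilon_ja_jg^j\Big]_\infty^{1/2}\Big\|_{p,E}\le C\Big\|\sum_ja_j\Big\|_{p,E},$$
now using $(\sum_j\varepsilon_ja_jg^j)^*\le\sum_ja_j$. ∎

### 4.2. Property $A$ gives a UMD convexification

**Proposition 5.** *Suppose that $E$ has $A(p,\delta)$. Define $\alpha$ by $(1-\delta)^{-\alpha}=2$, and let $r>\max(1,2\alpha)$. Then the UMD inequality holds for Paley–Walsh martingales in $L^{pr}(E^{(r)})$, with a constant depending only on $\delta$ and $r$.*

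*Proof.* Write $\|\cdot\|=\|\cdot\|_{p,E}$.

*Step 1: from maxima to sums.* We show that
$$\Big\|\sum_ja_j\mathbf 1_{F_j}\Big\|\le\frac12\Big\|\sum_ja_j\Big\|\qquad\text{if }\ \mathbb P(F_j\mid\mathcal F_{\sigma_j})\le\delta\ \text{ on }\{a_j>0\}.\tag{5}$$
Let $V_j$ be the sum of those $a_i$ for which $(\sigma_i,i)\le(\sigma_j,j)$ lexicographically. It is $\mathcal F_{\sigma_j}$-measurable. The intervals $(V_j-a_j,V_j]$ partition $(0,V]$, where $V=\sum_ja_j$. For $v\in[0,1]$, put
$$b_j^v=\sum_{l\in\mathbb Z}2^{l+v}\,\mathbf 1_{\{V_j-a_j<2^{l+v}\le V_j\}}.$$
Then $(\sigma_j,b_j^v)$ is an array, and $a_j=\ln2\int_0^1b_j^v\,dv$. Summing geometric series gives
$$\sum_jb_j^v\le2V,\qquad\sum_jb_j^v\mathbf 1_{F_j}\le2\max_jb_j^v\mathbf 1_{F_j}.$$
By $A(p,\delta)$, we have $\|\sum_jb_j^v\mathbf 1_{F_j}\|\le\frac12\|V\|$. Integrating in $v$ proves (5).

*Step 2: a reverse inequality.* For $0<\kappa<1$, we show that
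$$\Big\|\sum_ja_j\Big\|\le2\kappa^{-\alpha}\Big\|\sum_ja_j\mathbf 1_{G_j}\Big\|\qquad\text{if }\ \mathbb P(G_j\mid\mathcal F_{\sigma_j})\ge\kappa\ \text{ on }\{a_j>0\}.\tag{6}$$
It suffices to obtain the constant $2^m$ when $\kappa=(1-\delta)^m$. For $m=1$, apply (5) to the complements of the $G_j$.

For $m\ge2$, put $\kappa'=(1-\delta)^{m-1}$ and define
$$Z_t^j=\mathbb P(G_j\mid\mathcal F_t),\qquad\tau_j=\inf\{t\ge\sigma_j:Z_t^j\ge\kappa'\},\qquad G_j'=\{Z^j_{\tau_j}\ge\kappa'\}.$$
Where $Z^j_{\sigma_j}\ge\kappa'$, the event $G_j'$ holds. Elsewhere, continuity gives $Z^j_{\tau_j}=\kappa'\mathbf 1_{G_j'}$. By optional stopping, $\mathbb P(G_j'\mid\mathcal F_{\sigma_j})\ge1-\delta$ on $\{a_j>0\}$. Apply the case $m=1$ to the events $G_j'$. Then apply the induction hypothesis to the array $(\tau_j,a_j\mathbf 1_{G_j'})$ and the events $G_j$. This proves (6).

By monotone convergence, (5) and (6) also hold for countable arrays.

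*Step 3: a maximal inequality.* Let $f$ be a bounded $E$-valued martingale with $f_0=0$. For $j\in\mathbb Z$, define coordinatewise
$$\sigma_j=\inf\{t:|f_t|\ge2^j\},\qquad G_j=\{2^{j-1}<|f_\infty|\le2^j\},\qquad\Theta=\sum_j2^{jr}\mathbf 1_{\{\sigma_j<\infty\}}.$$
The event $\{\sigma_j<\infty\}$ is covered by the events
$$D_{j,l}=\{\mathbb P(G_{j+l}\mid\mathcal F_{\sigma_j})\ge4^{-l-1}\},\qquad l\ge0.$$
Indeed, outside their union,
$$\mathbb E(|f_\infty|\mid\mathcal F_{\sigma_j})<2^{j-1}+\sum_{l\ge0}2^{j+l}4^{-l-1}=2^j.$$
By (6) and the disjointness of the $G_j$,
$$\Big\|\sum_j2^{jr}\mathbf 1_{D_{j,l}}\Big\|\le2\cdot4^{\alpha(l+1)}\Big\|\sum_j2^{jr}\mathbf 1_{G_{j+l}}\Big\|\le2\cdot4^{\alpha(l+1)}2^{(1-l)r}\big\||f_\infty|^r\big\|.$$
Since $r>2\alpha$, we can sum over $l$ to get
$$\|\Theta\|\lesssim_{\delta,r}\big\||f_\infty|^r\big\|.\tag{7}$$

*Step 4: martingale transforms.* Let $g=\int\psi\,df$, where $\psi$ is a deterministic $\{\pm1\}$-valued step function. Put $\sigma_{j,0}=\sigma_j$ and
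$$\sigma_{j,l+1}=\inf\{t\in[\sigma_{j,l},\sigma_{j+1}]:|g_t-g_{\sigma_{j,l}}|\ge\delta^{-1/2}2^{j+1}\},$$
with $\inf\emptyset=\infty$. We have $[g]=[f]$, and $|f|\le2^{j+1}$ up to time $\sigma_{j+1}$. The conditional Itô isometry and Chebyshev's inequality therefore give
$$\mathbb P(\sigma_{j,l+1}<\infty\mid\mathcal F_{\sigma_{j,l}})\le\delta.$$
Iterating (5), we obtain
$$\Big\|\sum_j2^{jr}\mathbf 1_{\{\sigma_{j,l}<\infty\}}\Big\|\le2^{-l}\|\Theta\|.$$

Since $\mathbb Eg_{\sigma_j}^2\le4^j$, we have $g_{\sigma_j}\to0$ almost surely as $j\to-\infty$. Hence
$$|g_\infty|\le\sum_j|g_{\sigma_{j+1}}-g_{\sigma_j}|\le2\delta^{-1/2}\sum_{l\ge0}\sum_j2^j\mathbf 1_{\{\sigma_{j,l}<\infty\}}.$$
Each inner sum is at most twice its largest term. The triangle inequality in $L^{pr}(E^{(r)})$ and (7) now give
$$\|g_\infty\|_{pr,E^{(r)}}\le4\delta^{-1/2}\sum_{l\ge0}2^{-l/r}\|\Theta\|^{1/r}\lesssim_{\delta,r}\|f_\infty\|_{pr,E^{(r)}}.$$

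Finally, realize a Paley–Walsh difference sequence $(d_n)$ using the signs of $W_n-W_{n-1}$, and take $f_t=\mathbb E(\sum_nd_n\mid\mathcal F_t)$. Then $f_n-f_{n-1}=d_n$. Taking $\psi$ constant on each interval $(n-1,n]$ produces any prescribed sign transform. ∎

**End of the proof of Theorem A.** Assume (c) or (d). The same inequality holds in every lattice $E\subset X$ spanned by finitely many disjoint positive vectors. By Propositions 4 and 5, there is one $r$ for which all the spaces $E^{(r)}$ satisfy the Paley–Walsh UMD inequality with a common constant.

Let $y_1,\dots,y_n\in X^{(r)}$ and $y=\sum_i|y_i|$. Partition $\{y>0\}$ into finitely many sets $P_j$ on which every $y_i/y$ oscillates by at most $\epsilon$. Each $y_i$ is then within $\epsilon\|y\|_{X^{(r)}}$ of the span of the vectors $y\mathbf 1_{P_j}$. This span is isometric to $E^{(r)}$, where $E$ is spanned by the vectors $y^r\mathbf 1_{P_j}$.

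A finite Paley–Walsh martingale has finitely many Haar coefficients. Approximating them in this way shows that the UMD inequality holds for such martingales in $X^{(r)}$. By (F4), $X^{(r)}$ is UMD. ∎

## 5. Proof of Theorem B

We construct finite-dimensional lattices that have $A(2,\delta)$ for a common $\delta$, but in which the norm of the lattice maximal operator grows at a prescribed exponential rate.

In this section $C$ denotes absolute constants. All function spaces are finite-dimensional until the last step. Decompositions of random vectors are chosen measurably.

### 5.1. Maximal quantiles

For a random variable $x\ge0$ and $0<\gamma<1$, put
$$Mx=\sup_t\mathbb E(x\mid\mathcal F_t),\qquad\mathcal Q_\gamma x=\sup\{\ell>0\text{ rational}:M\mathbf 1_{\{x>\ell\}}>\gamma\},$$
with $\sup\emptyset=0$. These monotone operators act coordinatewise on random vectors. Markov's inequality and a union bound give
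$$\mathcal Q_\gamma x\le\gamma^{-1}Mx,\qquad\mathcal Q_{\gamma+\gamma'}(x+x')\le\mathcal Q_\gamma x+\mathcal Q_{\gamma'}x'.\tag{8}$$

Write $\mathcal Q=\mathcal Q_{7/8}$. If $a$ is $\mathcal F_\sigma$-measurable and $a^2\le xv$ with $x,v\ge0$, then
$$a^2\le8\,\mathcal Qx\cdot\mathbb E(v\mid\mathcal F_\sigma).\tag{9}$$
Indeed, for rational $\ell>0$ we have $a^2\,\mathbb P(x\le\ell\mid\mathcal F_\sigma)\le\ell\,\mathbb E(v\mid\mathcal F_\sigma)$. On $\{\ell>\mathcal Qx\}$, the conditional probability is at least $1/8$.

We also use (F1) in $L^4(\Omega;\ell^2)$. After discretizing time, it gives
$$\mathbb E\Big(\int(Mx)^2dm\Big)^2\le C\,\mathbb E\Big(\int x^2dm\Big)^2\tag{10}$$
for every measure $m$ on a finite set.

### 5.2. The underlying sets

Fix an integer $J\ge1$. We recursively define finite measure spaces $(S_i,m)$, finite index sets $I_i$, and sets $A_\xi\subset B_\xi\subset S_i$ for $\xi\in I_i$.

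Let $S_0$ and $I_0$ be singletons, with $m(S_0)=1$ and $A_\xi=B_\xi=S_0$. Given stage $i$, define:

* $I_{i+1}$, the set of words of length $J$ in the alphabet $I_i\times\{\pm1\}$;
* $T_i$, the set of words of length $0,\dots,J-1$ in this alphabet, each with mass $1/J$;
* $H_i=\{\pm1\}^{I_i}$, with the uniform probability measure;
* $S_{i+1}=T_i\times H_i\times S_i$, with the product measure.

For $\xi=((\xi_1,\theta_1),\dots,(\xi_J,\theta_J))\in I_{i+1}$, let $\xi|_n$ be its prefix of length $n$. Put
$$A_\xi=\bigcup_{n=1}^J\{\xi|_{n-1}\}\times\{h:h(\xi_n)=\theta_n\}\times A_{\xi_n},\qquad B_\xi=\bigcup_{n=1}^J\{\xi|_{n-1}\}\times H_i\times B_{\xi_n}.$$
By induction, $m(A_\xi)=2^{-i}$ and $m(B_\xi)=1$ for $\xi\in I_i$.

Reading all signs from left to right identifies $I_i$ with a discrete cube. We give it the uniform measure and the coordinate filtration. Then:

**(P)** For each $s\in S_i$, the set $\{\xi:s\in B_\xi\}$ is an atom of one of the $\sigma$-algebras in this filtration. Its subset $\{\xi:s\in A_\xi\}$ has relative measure $2^{-i}$.

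For the induction step, let $s=(v,h,s')$, where $v$ has length $n-1$. The condition $s\in B_\xi$ says that $\xi|_{n-1}=v$ and $s'\in B_{\xi_n}$. The condition $s\in A_\xi$ requires in addition that $s'\in A_{\xi_n}$ and $\theta_n=h(\xi_n)$. The last requirement halves the measure.

By (P), the sets $A_\xi$ cover $S_i$. We can therefore define a lattice norm on $\mathbb R^{S_i}$ by
$$\|z\|_{E_i}=\min\Big\{\sum_{\xi\in I_i}c_\xi:\ c_\xi\ge0,\ |z|\le\sum_\xi c_\xi\mathbf 1_{A_\xi}\Big\}.$$

The next two lemmas show that, up to a small $L^2$ error, a maximal quantile removes only one level of this construction.

**Lemma 6.** *Let $(\lambda,\zeta,\theta)$ be a random element of $[0,\infty)\times I_i\times\{\pm1\}$ with $\lambda\in L^2$. Put*
$$z(h,s)=\lambda\,\mathbf 1_{\{h(\zeta)=\theta\}}\mathbf 1_{A_\zeta}(s),\qquad(h,s)\in H_i\times S_i.$$
*For every $0<\beta<1$, there are nonnegative random functions $g$ on $S_i$ and $e$ on $H_i\times S_i$ such that $\mathcal Q_{3/4}z\le g+e$ and*
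$$\mathbb E\|g\|_{E_i}^2\le C\beta^{-4}\,\mathbb E\lambda^2,\qquad\mathbb E\|e\|_2^2\le C\beta^{1/2}\,\mathbb E\lambda^2.$$

*Proof.* Set
$$c_\xi=\beta^{-2}\big(M(\lambda^{1/2}\mathbf 1_{\{\zeta=\xi\}})\big)^2,\qquad g=\sum_\xi c_\xi\mathbf 1_{A_\xi},\qquad e=(\mathcal Q_{3/4}z-g)_+.$$
The bound for $g$ follows from (10). Also,
$$e^2\le\int_0^\infty2\ell\,\mathbf 1_{\{g<\ell<\mathcal Q_{3/4}z\}}\,d\ell.$$
It therefore suffices to prove, for fixed $\ell>0$ and $D=\{\lambda>\ell\}$, that
$$\mathbb E\int_{H_i\times S_i}\mathbf 1_{\{g<\ell<\mathcal Q_{3/4}z\}}\le C\beta^{1/2}\,\mathbb P(D).\tag{11}$$

Define
$$\mu_t^\xi=\mathbb P(D\cap\{\zeta=\xi\}\mid\mathcal F_t),\qquad\nu_t^\xi=\mathbb E(\theta\mathbf 1_{D\cap\{\zeta=\xi\}}\mid\mathcal F_t),\qquad\tau_\xi=\inf\{t:\mu_t^\xi\ge\beta\}.$$
Then $|\nu^\xi|\le\mu^\xi$ and $\sum_\xi\mu^\xi\le1$. If $\tau_\xi<\infty$, then $c_\xi\ge\ell$.

Suppose that $g(s)<\ell<\mathcal Q_{3/4}z(h,s)$. Then $\tau_\xi=\infty$ whenever $s\in A_\xi$. For some $t$, we thus have
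$$\frac34<\mathbb P(z(h,s)>\ell\mid\mathcal F_t)=\sum_{\xi:\,s\in A_\xi}\frac{\mu_t^\xi+h(\xi)\nu_t^\xi}2\le\frac12+\frac12\sum_{\xi:\,\tau_\xi>t}h(\xi)\nu_t^\xi.$$
The last step enlarges a sum of nonnegative terms. We conclude that
$$R(h):=\sup_t\Big|\sum_{\xi:\,\tau_\xi>t}h(\xi)\nu_t^\xi\Big|>\frac12\qquad\text{and}\qquad M\big(\mathbf 1_D\mathbf 1_{A_\zeta}(s)\big)>\frac34.\tag{12}$$

Only indices in the deterministic set $I'=\{\xi:\mu_0^\xi<\beta\}$ contribute to $R$. For these indices, continuity gives $\mu^\xi_{\tau_\xi}\le\beta$. By optional stopping,
$$\mathbb E\sum_{\xi\in I'}(\nu^\xi_{\tau_\xi})^2\le\beta\,\mathbb P(D).$$
The sum defining $R$ equals
$$\sum_{\xi\in I'}h(\xi)\nu^\xi_{t\wedge\tau_\xi}-\sum_{\xi\in I',\ \tau_\xi\le t}h(\xi)\nu^\xi_{\tau_\xi}.$$
For fixed $h$, the first sum is a martingale. For fixed $\omega$, the second is a partial sum of a Rademacher series in $h$, in an order that does not depend on $h$. Doob's inequality for each sum, and orthogonality in $h$, give
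$$\mathbb E\int_{H_i}R^2\le16\beta\,\mathbb P(D).$$
Hence $\{R>1/2\}\subset\Omega\times H_i$ has measure at most $64\beta\,\mathbb P(D)$.

Let $V(\omega)$ be the measure of the set of $s$ satisfying the second condition in (12). By (10) and $m(A_\zeta)\le1$, we have $\mathbb EV^2\le C\,\mathbb P(D)$. The left side of (11) is at most $\mathbb E\int_{H_i}V\mathbf 1_{\{R>1/2\}}$. The Cauchy–Schwarz inequality now proves (11). ∎

**Lemma 7.** *Let $z\ge0$ be a function on $S_{i+1}$. Then $z\le z'+e'$, where $e'\ge0$ and*
$$z'(v,h,s)=\lambda_v\mathbf 1_{\{h(\zeta_v)=\theta_v\}}\mathbf 1_{A_{\zeta_v}}(s)$$
*for suitable $(\lambda_v,\zeta_v,\theta_v)\in[0,\infty)\times I_i\times\{\pm1\}$, with*
$$\frac1J\sum_{v\in T_i}\lambda_v^2\le\|z\|_{E_{i+1}}^2,\qquad\|e'\|_2\le J^{-1/2}\|z\|_{E_{i+1}}.$$

*Proof.* Choose optimal coefficients $c_\xi$ for $z$. For a word $v$, let $c(v)$ be the sum of $c_\xi$ over all $\xi$ extending $v$. Thus $c(\emptyset)=\|z\|_{E_{i+1}}$. Summing over letters $a=(\zeta,\theta)$, we have
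$$z(v,h,s)\le\sum_ac(va)\mathbf 1_{\{h(\zeta)=\theta\}}\mathbf 1_{A_\zeta}(s).$$
Let $z'(v,\cdot)$ be a term with the largest coefficient $\lambda_v$, and let $e'(v,\cdot)$ be the sum of the other terms. Then
$$\|e'(v,\cdot)\|_2^2\le(c(v)-\lambda_v)^2\le c(v)^2-\lambda_vc(v)\le c(v)^2-\sum_ac(va)^2.$$
The sum over $v\in T_i$ telescopes and is at most $c(\emptyset)^2$. This proves the bound for $e'$. For the other bound, note that the sum of $c(v)^2$ over words of any fixed length is at most $c(\emptyset)^2$. ∎

### 5.3. The norms

Put $K=2^{8r_0}$ and fix $k\ge1$. Choose
$$\eta_k=K^{-k}/k,\qquad\eta_i=\eta_{i+1}^9\quad(1\le i<k),\qquad J\ge\eta_1^{-2}.$$
Write $S_k=O_i\times S_i$, where $O_k$ is a point of mass $1$ and $O_i=O_{i+1}\times T_i\times H_i$. Let $Z_i=L^2(O_i;E_i)$. On $\mathbb R^{S_k}$, define the lattice norms
$$\rho_i(x)=\inf\{\|y\|_2+\eta_i\|z\|_{Z_i}:\ y,z\ge0,\ |x|\le y+z\}\qquad(1\le i\le k),$$
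$$\rho_{k+1}(x)=\|x\|_2,\qquad\|x\|_U=\Big(\sum_{i=1}^{k+1}K^{2(k+1-i)}\rho_i(x)^2\Big)^{1/2}.$$

We claim that every square-integrable random vector $x\ge0$ satisfies
$$\|\mathcal Qx\|_{2,U}\le CK\|x\|_{2,U}.\tag{13}$$

Let $1\le i<k$, and take an optimal decomposition $x\le y+z$ for $\rho_{i+1}(x)$. Apply Lemma 7 to each section of $z$ over $O_{i+1}$. Then apply Lemma 6, with $\beta=\eta_{i+1}^4$, to each section of $z'$ over $O_{i+1}\times T_i$. By (8),
$$\mathcal Qx\le\mathcal Q_{1/8}(y+e')+\mathcal Q_{3/4}z'\le\big(8M(y+e')+e\big)+g.$$
Doob's inequality and the two lemmas give
$$\big(\mathbb E\rho_i(\mathcal Qx)^2\big)^{1/2}\le16\|y\|_{2,L^2}+C\big(J^{-1/2}+\beta^{1/4}+\eta_i\beta^{-2}\big)\|z\|_{2,Z_{i+1}}.$$
Each of the three terms in parentheses is at most $\eta_{i+1}$. Therefore
$$\mathbb E\rho_i(\mathcal Qx)^2\le C\,\mathbb E\rho_{i+1}(x)^2.$$
For $i\in\{k,k+1\}$, (8) and Doob's inequality give $\mathbb E\rho_i(\mathcal Qx)^2\le C\,\mathbb E\rho_{k+1}(x)^2$. Summing with the weights in the definition of $U$ proves (13).

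Let $X_k$ be the Calderón product of $U$ and $L^2(S_k)$, that is, $\mathbb R^{S_k}$ with the lattice norm
$$\|a\|_{X_k}=\inf\{\|x\|_U^{1/2}\|v\|_2^{1/2}:\ x,v\ge0,\ a^2\le xv\}.$$

**Lemma 8.** *The lattice $X_k$ has $A(2,\delta)$ for some $\delta$ depending only on $K$. Moreover, for every $\xi\in I_k$,*
$$\|\mathbf 1_{A_\xi}\|_{X_k}\le\sqrt2,\qquad\|\mathbf 1_{B_\xi}\|_{X_k}\ge\tfrac12K^{k/2}.\tag{14}$$

*Proof.* Consider an array and events with $\mathbb P(F_j\mid\mathcal F_{\sigma_j})\le\delta$. Put $V=\sum_ja_j$. For each $\omega$, choose $x,v\ge0$ with $V^2\le xv$ and $\|x\|_U,\|v\|_2\le2\|V\|_{X_k}$.

Let $v_j=va_j/V$, with $0/0=0$. Then $a_j^2\le xv_j$ and $\sum_jv_j\le v$. By (9),
$$\Big(\max_ja_j\mathbf 1_{F_j}\Big)^2\le8\,\mathcal Qx\cdot v',\qquad\text{where }\ v'=\max_j\mathbf 1_{F_j}\mathbb E(v_j\mid\mathcal F_{\sigma_j}).$$
Furthermore,
$$\mathbb E\|v'\|_2^2\le\delta\sum_j\mathbb E\|v_j\|_2^2\le\delta\,\mathbb E\|v\|_2^2.$$
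By (13) and the Cauchy–Schwarz inequality,
$$\Big\|\max_ja_j\mathbf 1_{F_j}\Big\|_{2,X_k}^2\le CK\delta^{1/2}\|V\|_{2,X_k}^2.$$
Choosing $\delta$ with $CK\delta^{1/2}\le1/64$ gives $A(2,\delta)$.

Next, each nonempty section of $A_\xi$ over $O_i$ has the form $A_{\xi'}$ with $\xi'\in I_i$. These sections lie over a set of measure $2^{i-k}\le1$. Hence $\rho_i(\mathbf 1_{A_\xi})\le\eta_i$ for $i\le k$, and $\|\mathbf 1_{A_\xi}\|_U\le2$. Since $\|\mathbf 1_{A_\xi}\|_2\le1$, the first bound in (14) follows.

Similarly, the nonempty sections of $B_\xi$ over $O_1$ have the form $B_{\xi'}$ with $\xi'\in I_1$, and lie over a set of measure $1$. Replace each such section by $B_{\xi'}\setminus A_{\xi'}$. This gives a set $\Delta\subset B_\xi$ of measure $1/2$.

We may identify $I_1$ with $\{\pm1\}^J$. A point of $B_{\xi'}\setminus A_{\xi'}$ then consists of a prefix of $\xi'$ and the opposite of its next sign. Such a point belongs to $A_{\xi''}$ only at the first disagreement of $\xi'$ and $\xi''$. Thus, for all $\xi''\in I_1$,
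$$m\big((B_{\xi'}\setminus A_{\xi'})\cap A_{\xi''}\big)\le\frac1{2J}\le\eta_1.$$
It follows that $\int_\Delta|z|\le\eta_1\|z\|_{Z_1}$. Also $\int_\Delta|y|\le\|y\|_2$. Therefore
$$\int_\Delta|x|\le\rho_1(x)\le K^{-k}\|x\|_U.$$
The Cauchy–Schwarz inequality now gives $\int_\Delta|a|\le K^{-k/2}\|a\|_{X_k}$. Take $a=\mathbf 1_{B_\xi}$. ∎

### 5.4. Conclusion

Let $X_\infty=(\bigoplus_kX_k)_{\ell^2}$. Then $X_\infty^{(q)}=(\bigoplus_kX_k^{(q)})_{\ell^{2q}}$. For all sufficiently large $q$, Lemma 8 and Proposition 5 give the Paley–Walsh UMD inequality in $L^{2q}(X_k^{(q)})$, uniformly in $k$. By Fubini's theorem and (F4), $X_\infty^{(q)}$ is UMD for these $q$.

Now let $1\le q\le2r_0$. Consider the martingale on the cube $I_k$ with terminal value $f_\infty(\xi)=\mathbf 1_{A_\xi}$. By (P), we have $f^*(\xi)\ge2^{-k}\mathbf 1_{B_\xi}$. So (14) gives, for every $\xi$,
$$\|f_\infty(\xi)\|_{X_k^{(q)}}\le\sqrt2,\qquad\|f^*(\xi)\|_{X_k^{(q)}}\ge2^{-k}\big(K^{k/2}/2\big)^{1/q}\ge2^{k-1}.$$
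Letting $k\to\infty$ and using (F1), we see that $X_\infty^{(q)}$ is not UMD.

Take $X=X_\infty^{(2)}$. It satisfies (a), while $X^{(r)}=X_\infty^{(2r)}$ is not UMD for $1\le r\le r_0$. The space $X$ is $2$-convex by construction. It has finite concavity because one of its convexifications does. By (F5), it is superreflexive and has type $2$. ∎

## 6. Proof of Corollary C

Assume (a). By (4) and the pointwise Khintchine inequality,
$$\Big\|\sum d_n\Big\|_{p,X}\lesssim\Big\|\Big(\sum|d_n|^2\Big)^{1/2}\Big\|_{p,X}\lesssim\Big\|\sum\varepsilon_nd_n\Big\|_{p,X}.$$
This is (f). By Lemma 2 with $a=2$, we may replace $d_n$ by $d_n'$ in the last two expressions. The $d_n'$ are conditionally independent and centred, so symmetrization gives $\|\sum\varepsilon_nd_n'\|_{p,X}\le2\|\sum d_n'\|_{p,X}$. This proves (e).

For Paley–Walsh martingales, both (e) and (f) reduce to (g).

Assume (g). We first recall why $X$ has finite cotype (compare [G]). In $\ell^\infty(\{\pm1\}^n)$, consider the Paley–Walsh differences
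$$d_j(\omega)(s)=\omega_js_j\mathbf 1_{\{s_i=\omega_i\text{ for all }i<j\}}.$$
Then $\|\sum d_j\|_\infty=n$, whereas $\|\sum\varepsilon_jd_j\|_\infty\le1+\max_j|\varepsilon_1+\dots+\varepsilon_j|$. The latter has $L^p$-norm $O(\sqrt n)$. So $X$ does not contain the finite-dimensional $\ell^\infty$ spaces uniformly, and the Maurey–Pisier theorem gives finite cotype.

Garling's theorem, in the form of [CG, Theorem 2] applied to separable subspaces, states that (g) implies
$$\Big\|\int_0^\infty\phi\,dW\Big\|_{p,X}\lesssim\|\phi\|_{L^p(\Omega;\gamma(L^2(\mathbb R_+),X))}$$
for elementary $\phi$. Here the $\gamma$-norm is the $L^2$-norm of the Gaussian sum $\sum_i\gamma_i(t_i-t_{i-1})^{1/2}\xi_i(\omega)$. By (F5), it is comparable to $\|(\int\phi^2dt)^{1/2}\|_X$. Thus (c) holds, and Theorem A gives (a). ∎
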